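\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\U}{{\bf U}}
\newcommand{\bth}{{\bm\theta}}
\newcommand{\mT}{\mathcal T}
\newcommand{\mC}{\mathcal C}
\newcommand{\mN}{\mathcal N}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Stable forecast of tsunamis from hydro-acoustic waves\\ in a stratified ocean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
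We prove that hydro-acoustic waves determine the tsunami in the linear model of a compressible, stratified, three-dimensional ocean with topography. The seabed motion is arbitrary, apart from bounds on its support, duration and size. First, the pressure on an arbitrarily small array gives a H\"older-stable forecast of the time-filtered sea level, as soon as the record is longer than the source duration plus the acoustic travel time. This threshold is sharp. Second, the early record of a single distant hydrophone determines the tsunami travelling towards it, up to an error that vanishes with the range, and the stability constants do not depend on the range. The second result rests on a property of independent interest: for every stratification, the tsunami, acoustic and internal branches of the dispersion relation form one irreducible analytic curve.
\end{abstract}

\section*{Introduction}

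A submarine earthquake or landslide generates a tsunami together with sound, and the sound travels several times faster. With early warning in view, Dubois, Imperiale, Mangeney and Sainte-Marie \cite{DIMS} proved the well-posedness of a linear model containing both waves, and pointed to the choice of a sensor configuration as a long-term goal. The question behind this program is whether a pressure record taken before the tsunami arrives determines the tsunami, and whether it does so stably.

For a slender fault in water of constant depth, finitely many fault parameters can be estimated from the acoustic signal \cite{MK,GK}. For general sources, Bayesian forecasts from pressure sensors have been computed in \cite{HKV}. On the mathematical side, the recovery of the seabed motion from the free surface has been studied for a homogeneous two-dimensional ocean with a flat bottom \cite{BMT,Waves}. That problem is ill posed, and uniqueness follows from a theorem of Holmgren type. We know of no stability theorem for the forecast with a general source.

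For the scalar wave equation, unique continuation in optimal time is due to Tataru \cite{Tat}, and logarithmic stability was proved in \cite{LL,BKL}. We borrow from these works the idea of propagating low-frequency information with exponentially small errors. Their results for waves rely on ellipticity at zero time frequency, which stratification destroys: eliminating the buoyancy gives an equation with principal symbol $\omega^2(\omega^2-c_0^2|\xi|^2)$, or equivalently a wave equation with memory in its principal part.

In this work we answer the question for two sensor configurations. For a small array, we find the exact recording time needed, and we show that the forecast is H\"older stable although the recovery of the source is not. For one distant hydrophone, we show that a narrow frequency band of one acoustic mode already determines the tsunami, by analytic continuation along the dispersion curve. Continuation from one mode to another has been studied for layered waveguides \cite{SK}, and irreducibility is known for special spectral problems such as the quartic oscillator \cite{EG}. Here it is proved for all density and sound speed profiles.

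The rest of this introduction recalls the model and states the two main theorems. Section \ref{sec:prelim} reduces the model to a scalar problem. Section \ref{sec:array} treats {\bf the forecast from an array}. Section \ref{sec:disp} studies the dispersion relation, and Section \ref{sec:one} deduces {\bf the forecast from one hydrophone}. The last two sections do not depend on Section \ref{sec:array}.

\subsection*{The model}

The ocean at rest is $\Omega=\{\y=(\x,z)\ |\ \x\in\R^2,\ z_b(\x)<z<H\}$, with surface $\Gamma_s$ and seabed $\Gamma_b$. The topography $z_b$ is Lipschitz, $\max z_b<H$, and $z_b=0$ for $|\x|\ge R$. The density $\rho_0(z)$ and the sound speed $c_0(z)$ are positive, and respectively $C^1$ and $C^0$, on $[\min z_b,H]$. We assume
\[
N^2=-g\rho_0'/\rho_0-g^2/c_0^2\ge0,
\]
where $g>0$ is the gravity, and we set $N_+=\max N$ and $c_-=\min c_0$. In the potential-based formulation of \cite{DIMS} the velocity is $\U=-\nabla\varphi+N(\psi+N\varphi/g)\,{\bf e}_z$, and
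\begin{equation}\label{eq:model}
\begin{aligned}
&\partial_t^2\varphi+c_0^2\,\nabla\cdot\U-gU_z=0,\qquad \partial_t^2\psi+NU_z=0\quad\text{in }\Omega,\\
&\partial_t^2\varphi-gU_z=0\quad\text{on }\Gamma_s,\qquad \U\cdot{\bf n}_b=u_b\quad\text{on }\Gamma_b,
\end{aligned}
\end{equation}
where ${\bf n}_b$ is the outward normal. All fields vanish for $t<0$. The pressure perturbation and the surface elevation are
\[
p=\rho_0\,\partial_t\varphi,\qquad \eta=g^{-1}\partial_t\varphi_{|\Gamma_s}.
\]

We fix a duration $\tau>0$ and a set $K\subset\Gamma_b\cap\{|\x|\le R\}$, which is the closure of a nonempty open subset of $\Gamma_b$. A \emph{source} is any $u_b\in H^1_0(0,\tau;L^2(\Gamma_b))$ supported in $K$, extended by zero in time. Its norm in this space is denoted $M$. By \cite[Section 2]{DIMS}, the problem \eqref{eq:model} has a unique solution, and
\begin{equation}\label{eq:energy}
\|p(t)\|_{L^2(\Omega)}+\|\eta(t)\|_{L^2(\Gamma_s)}\le C(1+t)M.
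\end{equation}
Since the model is linear, the estimates below apply to the difference of two sources. They bound the forecast error by the misfit of the records.

\subsection*{Forecast from an array}

The pressure is recorded on a ball $O$, of any radius, with closure in $\Omega$. Let $d$ be the acoustic travel time, that is, the infimum of $\int|{\rm d}\y|/c_0$ over paths in $\Omega$, and let
\[
T_*=\tau+\max_{\y\in K}d(\y,O).
\]
The quantity to be forecast is the sea level with its rapid oscillations filtered out. For any fixed $\ell>0$, it is the time convolution $\eta^\flat=\eta*(4\pi\ell)^{-1/2}e^{-t^2/4\ell}$.

\begin{thrm}\label{th:array}
Assume that $\rho_0$, $c_0$ and $z_b$ are $C^\infty$.
\begin{itemize}
\item[(i)] If $T>T_*$, there exist $C>0$ and $\alpha\in(0,1)$ such that, for every source and every $t\ge0$,
\begin{equation}\label{eq:array}
\|\eta^\flat(t)\|_{L^2(\Gamma_s)}\le C\,e^{t^2}\,M^{1-\alpha}\,\|p\|_{L^2(O\times(0,T))}^{\alpha}.
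\end{equation}
\item[(ii)] If $T<T_*$, there is a source such that $p=0$ on $O\times(0,T)$, while $\eta^\flat$ vanishes on no time interval.
\end{itemize}
\end{thrm}

The estimate covers the whole sea surface and all times after the end of the record. No condition is placed on the acoustic rays or on the slope of the seabed.

\subsection*{Forecast from one hydrophone}

The constants in \eqref{eq:array} depend on the position of the array. The second result is uniform in the range, and needs no additional regularity.

Let $\hat p=\int e^{i\omega t}p\dd t$ and $\x=r\bth$ with $|\bth|=1$. We show in Section \ref{sec:one} that, for $\omega\in(N_+,\infty)$ outside a relatively closed countable set $E$ independent of the source,
\begin{equation}\label{eq:far}
\hat p(r\bth,z,\omega)=r^{-1/2}\sum_{n=0}^{n_*(\omega)}\gamma_n(\omega,z)\,A_n(\omega,\bth)\,e^{ik_n(\omega)r}+O(Mr^{-3/2}).
\end{equation}
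The wavenumbers $k_n$ and the profiles $\gamma_n$ depend only on the ocean. The term $n=0$ is the tsunami, and the other terms are the acoustic modes. Thus $A_0(\omega,\bth)$ is the complex amplitude of the tsunami sent in the direction $\bth$. It is the boundary value of a holomorphic function, defined for $\Im\omega>0$ near the whole half-line $(0,\infty)$.

\begin{thrm}\label{th:one}
Let $z_0\in[0,H]$, let $0<v<c_-$, and let $J$ be a compact subset of $(N_+,\infty)\setminus E$. There exist $C>0$ and $\alpha\in(0,1)$ such that, for every source, every direction $\bth$ and every range $r\ge R+3$,
\begin{equation}\label{eq:one}
\sup_{\omega\in J}|A_0(\omega,\bth)|\le C\,M^{1-\alpha}\Big(r^{1/2}\,\|p(r\bth,z_0,\cdot)\|_{L^2(-\infty,\,r/v)}+\frac Mr\Big)^{\alpha}.
\end{equation}
The same holds for every compact set $J$ of complex frequencies in the domain of $A_0$. If the seabed is flat, $J$ may be any compact subset of $(0,\infty)$. If moreover $N$ and $c_0$ are constant, every $\alpha<1$ is admissible.
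\end{thrm}

The norm in \eqref{eq:one} is infinite by convention if the record is not square integrable. The factor $r^{1/2}$ compensates for cylindrical spreading. Since $v$ can be taken close to $c_-\approx1500$~ms$^{-1}$, while the tsunami travels at about $\sqrt{gH}\approx200$~ms$^{-1}$, the record stops long before the tsunami reaches the sensor. In particular \emph{there is no silent tsunami}: if $A_0(\cdot,\bth)\not\equiv0$, the norm of the early record is bounded below by a positive multiple of $r^{-1/2}$ for large $r$.

\section{Preliminary definitions}\label{sec:prelim}

\subsection{A scalar problem in the Laplace domain}

We set
\[
m(z)=\exp\int_0^z\frac{N^2}{g},\qquad a=\rho_0m^2,\qquad q=\varphi/m,
\]
and we write $\hat q(s)=\int e^{-st}q\dd t$, so that $s=-i\omega$. The equation for $\psi$ gives $\hat\psi=-N\hat U_z/s^2$. Hence $\hat\U=-mB_s\nabla\hat q$, with $B_s=\operatorname{diag}\big(1,1,s^2/(s^2+N^2)\big)$. For $\Re s>0$, the variational formulation of \eqref{eq:model} becomes
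\begin{equation}\label{eq:weak}
b_s(\hat q,w)=l_s(w),\qquad\forall\,w\in H^1(\Omega),
\end{equation}
with the symmetric bilinear form and the linear form
\[
b_s(u,w)=\int_\Omega a\Big(B_s\nabla u\cdot\nabla w+\frac{s^2}{c_0^2}uw\Big)+\int_{\Gamma_s}\frac{as^2}{g}uw,\qquad l_s(w)=-\int_{\Gamma_b}\rho_0m\,\hat u_b\,w.
\]
We have $\hat p=s\rho_0m\hat q$ and $\hat\eta=sm\hat q_{|\Gamma_s}/g$. Inside $\Omega$, it holds $P(s)\hat q=0$, where
\[
P(s)=-a^{-1}\nabla\cdot(aB_s\nabla)+s^2c_0^{-2}.
\]
The form $b_s$ is also defined and holomorphic for all $|s|>N_+$. The form $l_s$ is entire, and with $x_\pm=\max(\pm x,0)$,
\begin{equation}\label{eq:type}
|l_s(w)|\le CMe^{\tau(\Re s)_-}\|w\|_{H^1(\Omega)}.
\end{equation}

\subsection{Basic estimates}

A direct computation gives $\Re\big(\bar s\,s^2/(s^2+N^2)\big)\ge|s|^2\Re s/(|s|^2+N^2)$. Therefore
\begin{equation}\label{eq:coer}
\Re\big(\bar s\,b_s(u,\bar u)\big)\ge c\,\Re s\,\min(1,|s|^2)\,\|u\|_{H^1(\Omega)}^2,\qquad\Re s>0,
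\end{equation}
and \eqref{eq:weak} is uniquely solvable. For a smooth cutoff $\chi$, we will use the identity
\begin{equation}\label{eq:comm}
b_s(\chi u,w)-b_s(u,\chi w)=\int_\Omega aB_s\nabla\chi\cdot(u\nabla w-w\nabla u).
\end{equation}

In the region $|\x|>R$ the problem is invariant under horizontal translations. Cutoffs and difference quotients then bound all horizontal derivatives of $\hat q$ in $H^1$ on $\{|\x|\ge R+1\}$. Since $H^2(\R^2;H^1(0,H))$ embeds in the bounded continuous functions, there is $L$ such that
\begin{equation}\label{eq:point}
|\hat p(\x,z,s)|\le CM\,(|s|+1/\Re s)^L,\qquad|\x|\ge R+3.
\end{equation}
Hence $p(\x,z,\cdot)/M$ stays in a bounded set of tempered distributions, uniformly in the source and in these points.

\section{Analysis of the forecast from an array}\label{sec:array}

This section proves Theorem \ref{th:array}. We argue by contradiction, and attach an arrival time to a sequence of solutions that violates \eqref{eq:array}. This arrival time turns out to be larger than $\tau$ all around $K$. We then show that a source which is over before anything leaves its neighbourhood produces a negligible wave.

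\subsection{The arrival time of a sequence of solutions}

Let $T>T_*$ and $\mathcal F=\sup_{t\ge0}e^{-t^2}\|\eta^\flat(t)\|_{L^2(\Gamma_s)}$. By \eqref{eq:energy}, $\mathcal F\le CM$. If (i) fails, there are sources with $M=1$ such that $\mathcal F_j>j\,\varepsilon_j^{1/j}$, where $\varepsilon_j=\|p_j\|_{L^2(O\times(0,T))}$. Setting $\mu_j=\sqrt j\,\log(j/\mathcal F_j)$, we have
\begin{equation}\label{eq:scales}
\mu_j\to\infty,\qquad\varepsilon_j\le e^{-\sqrt j\,\mu_j},\qquad\mathcal F_j\ge e^{-\mu_j/\sqrt j}.
\end{equation}

Let $F_j$ be holomorphic in $\Re s>0$, with values in a Hilbert space. We say that $(F_j)$ \emph{has delay $t$} if
\begin{equation}\label{eq:delay}
\limsup_{j\to\infty}\ \mu_j^{-1}\log\|F_j(\mu_j\zeta)\|\le-t\Re\zeta
\end{equation}
locally uniformly in $\Re\zeta>0$. Powers of $s$ do not affect this property. By \eqref{eq:coer}, $(\hat q_j)$ has delay $0$ in $H^1(\Omega)$.

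\begin{lmm}\label{lem:real}
If $(F_j)$ has delay $0$, and if \eqref{eq:delay} holds with some $t>0$ at every real $\zeta>0$, then $(F_j)$ has delay $t$.
\end{lmm}

\begin{proof}
The functions $V_j=\mu_j^{-1}\log\|F_j(\mu_j\,\cdot)\|$ are subharmonic. Consider the sector $\{1/L<|\zeta|<L,\ 0<\arg\zeta<\pi/2-1/L\}$, with harmonic measure $\varpi_\zeta$. Harmonic majorization and Fatou's lemma give $\limsup V_j(\zeta)\le-t\int_{1/L}^L\xi\,\varpi_\zeta({\rm d}\xi)$. As $L\to\infty$, the integral increases to the Poisson integral of $\Re\xi$ in the quadrant, which is $\Re\zeta$. The lower quadrant is treated in the same way. Hartogs' lemma makes the bound locally uniform.
\end{proof}

For $\y\in\Omega\cup\Gamma_b$, the \emph{arrival time} $\mT(\y)\in[0,\infty]$ is the supremum of the $t$ such that $(\hat q_j)$ has delay $t$ in $H^1(\Omega\cap B)$ for some ball $B$ centred at $\y$. The function $\mT$ is lower semicontinuous. If $\mT>t$ on a compact set, then $(\hat q_j)$ has delay $t$ near this set. At interior points, $H^1$ can be replaced by $L^2$ by Caccioppoli's inequality.

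By \eqref{eq:energy}, we have $\|\hat p_j(s)\|_{L^2(O)}\le C\varepsilon_j+Ce^{-T\Re s}$ for $\Re s\ge1$. With \eqref{eq:scales}, this gives
\begin{equation}\label{eq:onO}
\mT\ge T\quad\text{in }O.
\end{equation}

\subsection{Propagation in the water}

The next lemma takes the place of Tataru's theorem. Its proof uses only the holomorphic dependence on $s$, so that the memory term causes no difficulty.

\begin{lmm}\label{lem:eikonal}
Let $\Phi$ be smooth and real near $\y_0\in\Omega$, with $\Phi\le\mT$ and $\Phi(\y_0)=\mT(\y_0)$. Then $c_0|\nabla\Phi|\le1$ at $\y_0$.
\end{lmm}

\begin{proof}
Assume the contrary. Replacing $\Phi$ by $\Phi-|\y-\y_0|^2$, we may assume that $\mT-\Phi\ge|\y-\y_0|^2$. Take a small closed ball $B\subset\Omega$ around $\y_0$ on which $\nu:=|\nabla\Phi|^2-c_0^{-2}>0$, and a cutoff $\chi$ supported in its interior and equal to $1$ near $\y_0$. Define, with values in $L^2(B)$,
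\[
u_j(s)=e^{s\Phi}\chi\hat q_j(s),\qquad f_j(s)=e^{s\Phi}P(s)\big(\chi\hat q_j(s)\big).
\]
Covering $B$ by small balls, we see that $(u_j)$ has delay $0$. Since $f_j$ is supported in $\supp\nabla\chi$, the sequence $(f_j)$ has some delay $\delta_0>0$. The sequence $(u_j)$ has no positive delay, since otherwise $\mT(\y_0)>\Phi(\y_0)$.

Let $0<\delta\le\delta_0/32$. By Lemma \ref{lem:real}, there are a real $\zeta_0>0$ and a subsequence along which $\|u_j(\mu_j\zeta_0)\|\ge e^{-\delta\mu_j\zeta_0}$. Set
\[
h=(\mu_j\zeta_0)^{-1},\quad u(\zeta)=u_j(\zeta/h),\quad f(\zeta)=h^2f_j(\zeta/h),\quad V=h\log\|u\|,
\]
and denote by $D_r$ the disc of centre $1$ and radius $r$. Primes denote derivatives in $\zeta$. For large $j$, using Cauchy's estimates,
\begin{equation}\label{eq:V}
\begin{gathered}
V(1)\ge-\delta,\qquad V\le\delta\ \text{ on }\overline{D}_{1/2},\\
\|u'\|\le Ce^{\delta/h}\quad\text{and}\quad\|f\|+\|f'\|\le e^{-\delta_0/3h}\ \text{ on }D_{1/4}.
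\end{gathered}
\end{equation}
The function $V$ is subharmonic, so Jensen's formula gives
\begin{equation}\label{eq:mass}
\int_{D_{1/4}}\Delta V\le\frac{4\pi\delta}{\log2}.
\end{equation}
Moreover, the mean of $\delta-V\ge0$ on $D_{1/4}$ is at most $2\delta$. Hence the set $G=\{V>-\delta_0/8\}\cap D_{1/4}$ fills at least half of $D_{1/4}$. We will show that $\Delta V\ge c$ on $G$ for large $j$, with $c>0$ independent of $\delta$. For small $\delta$ this contradicts \eqref{eq:mass}.

We have $\mathcal Lu=f$, where $\mathcal L(\zeta)=h^2e^{\zeta\Phi/h}P(\zeta/h)e^{-\zeta\Phi/h}$ is a semiclassical differential operator of order two with smooth coefficients. Since $B_{\zeta/h}=I+O(h^2)$,
\[
\mathcal L=-h^2\Delta_\y+2\zeta\,\nabla\Phi\cdot h\nabla-\zeta^2\nu+O(h),\qquad \mathcal L'=2\nabla\Phi\cdot h\nabla-2\zeta\nu+O(h).
\]
The remainders are measured from $H^2_h$ to $L^2$, where $H^2_h$ is $H^2$ with the norm built on $h\nabla$.

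Let $\zeta\in G$. By \eqref{eq:V}, we have $\|f\|+\|f'\|\le h\|u\|$ and $\|u'\|\,\|f\|\le h\|u\|^2$ for large $j$. Elliptic regularity gives $\|u\|_{H^2_h}\le C\|u\|$. The commutator $[\mathcal L,\mathcal L^*]$ is $h$ times a semiclassical operator of order three, so
\begin{equation}\label{eq:adj}
\|\mathcal L^*u\|^2=\|\mathcal Lu\|^2+([\mathcal L,\mathcal L^*]u,u)\le Ch\|u\|^2.
\end{equation}
An integration by parts gives $\Re(\nabla\Phi\cdot h\nabla u,u)=O(h)\|u\|^2$. Since $\nu>0$ and $\Re\zeta\ge3/4$, it follows that $|(\mathcal L'u,u)|\ge c\|u\|^2$.

Now write $u'=u^\perp+\beta_0u$, with $\beta_0\in\C$ and $u^\perp$ orthogonal to $u$. We differentiate $\mathcal Lu=f$ in $\zeta$ and take the scalar product with $u$:
\[
(\mathcal L'u,u)=(f',u)-\beta_0(f,u)-(u^\perp,\mathcal L^*u).
\]
The first two terms on the right are $O(h)\|u\|^2$. By \eqref{eq:adj}, we deduce $\|u^\perp\|\ge ch^{-1/2}\|u\|$. As $u$ is holomorphic, $\Delta V=2h\|u^\perp\|^2/\|u\|^2$, which is therefore bounded below on $G$.
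\end{proof}

\begin{prpstn}\label{prop:water}
For all $\y\in\Omega$, it holds $\mT(\y)\ge T-d(\y,O)$.
\end{prpstn}

\begin{proof}
Let $B(\y_2,2r)\subset\Omega$, let $L>\sup 1/c_0$ on this ball, and let $|\y_1-\y_2|\le r$ with $\mT(\y_1)<\infty$. Choose a smooth function $G$ on $[0,2r)$ with $G(x)=Lx$ for $x\le r$, $G'\ge L$, and $G\to\infty$ at $2r$. The function $\mT+G(|\cdot-\y_2|)$ attains a finite minimum in the ball. By Lemma \ref{lem:eikonal}, it can do so only at $\y_2$. Hence $\mT(\y_2)\le\mT(\y_1)+L|\y_1-\y_2|$.

Chaining this inequality along paths gives $\mT(\y')\le\mT(\y)+d(\y,\y')$ for all $\y,\y'\in\Omega$. We conclude by taking $\y'\in O$ and using \eqref{eq:onO}.
\end{proof}

\subsection{Propagation up to the seabed}

We write $\|u\|_\kappa^2=\|\nabla u\|_{L^2(\Omega)}^2+\kappa^2\|u\|_{L^2(\Omega)}^2$. The following estimate is deduced in the Appendix from the classical Carleman estimate for the Neumann problem.

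\begin{lmm}\label{lem:carleman}
Let $\Psi=z-z_b(\x)$ or $\Psi=z-z_b(\x)-|\x-\x_0|^2$. Let $Z\subset\Omega\cup\Gamma_b$ be compact, with $\nabla\Psi\cdot{\bf n}_b<0$ on $Z\cap\Gamma_b$. There is a weight $\beta=C_0(e^{\gamma\Psi}-1)$, with $C_0,\gamma>0$, such that for large $\kappa$, for complex $s$ with $\kappa^{1/3}\le|s|\le\kappa/2$, and for $u\in H^1(\Omega)$ supported in $Z$,
\[
\|u\|_\kappa\le C\kappa^{1/2}\sup_{\|w\|_\kappa\le1}\big|b_s(e^{-\kappa\beta}u,e^{\kappa\beta}w)\big|.
\]
\end{lmm}

Below we use cutoffs of the form
\begin{equation}\label{eq:cutoff}
\chi=\chi_1(\x)\,\chi_2\big((z-z_b(\x))/\delta\big),
\end{equation}
where $\chi_2=1$ on $[0,1/2]$ and $\chi_2=0$ on $[1,\infty)$.

\begin{prpstn}\label{prop:bed}
The inequality $\mT\ge T-d(\cdot,O)$ also holds on $\Gamma_b\setminus K$.
\end{prpstn}

\begin{proof}
Let $\y_0=(\x_0,z_b(\x_0))\notin K$ and $0<t<T-d(\y_0,O)$. We use the second weight of Lemma \ref{lem:carleman} on $Z=\{|\x-\x_0|\le r,\ 0\le z-z_b\le r\}$. For small $r$ the lemma applies, $Z$ does not meet $K$, and $T-d(\cdot,O)>t$ on $Z$.

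Take $\chi$ as in \eqref{eq:cutoff}, supported in $Z$, with $\chi_1=1$ for $|\x-\x_0|\le r/2$ and $\delta\le r^2/8$. The support of $\nabla\chi$ has two parts. On the lateral part, $\beta\le-b$ for some $b>0$ independent of $\delta$. The upper part is compact in $\Omega$; on it $\beta\le C\delta$, and $\mT>t$ by Proposition \ref{prop:water}.

Since $b_s(\hat q_j,\chi w)=0$ for all $w$, we can apply Lemma \ref{lem:carleman} to $e^{\kappa\beta}\chi\hat q_j$ and bound its right-hand side by \eqref{eq:comm}. Let $B$ be a ball around $\y_0$ on which $\chi=1$ and $\beta\ge-\delta$. For real $s=\mu_j\zeta$ and $\kappa=Ls$, with $L\ge2$, we obtain
\[
\|\hat q_j(s)\|_{H^1(\Omega\cap B)}\le e^{o(\mu_j)+\delta Ls}\big(e^{-bLs}+e^{(C\delta L-t)s}\big).
\]
We choose $L\ge t/b$, and then $\delta$ arbitrarily small. Lemma \ref{lem:real} gives $\mT(\y_0)\ge t$.
\end{proof}

\subsection{From the arrival time to the forecast}

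The source itself need not be small, because its short wavelengths hardly radiate. We therefore measure it only against solutions of the homogeneous problem near $K$. The next lemma shows that the logarithm of this measure is almost subharmonic in $s$.

\begin{lmm}\label{lem:sub}
Let $\mathcal W$ and $\mathcal Y$ be Hilbert spaces. Let $\mathcal B(s):\mathcal W\to\mathcal Y$ and $l_s\in\mathcal W'$ be bounded and holomorphic in $s$ on an open set. Assume that each $\mathcal B(s)$ has a right inverse $\mathcal G_s$ with $\|\mathcal G_s\|\,\|\mathcal B'(s)\|\le\Lambda$, where $\Lambda>0$. Then
\[
\mN(s)=\max\{|l_s(w)|\ :\ \mathcal B(s)w=0,\ \|w\|\le1\}
\]
is continuous, and $\log\mN(s)+\Lambda^2|s|^2$ is subharmonic (possibly identically $-\infty$).
\end{lmm}

\begin{proof}
The projection $I-\mathcal B^*(\mathcal B\mathcal B^*)^{-1}\mathcal B$ on the kernel is continuous in $s$, hence so is $\mN$. Let $\mN(s_0)>0$ and let $w_0$ be a maximizer. Near $s_0$, the vector
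\[
w(s)=\big(I+\mathcal G_{s_0}(\mathcal B(s)-\mathcal B(s_0))\big)^{-1}w_0
\]
is holomorphic, lies in the kernel of $\mathcal B(s)$, and satisfies $\|w'(s_0)\|\le\Lambda$. Thus $\log\mN\ge\log|l_s(w)|-\log\|w\|$, with equality at $s_0$. The Laplacian of the right-hand side at $s_0$ is at least $-2\Lambda^2$. Since $\Delta|s|^2=4$, the sub-mean inequality holds on small circles around $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:array} (i)]
We drop the index $j$. Take the first weight of Lemma \ref{lem:carleman}, with $Z$ a fixed compact neighbourhood of $K$ in $\Omega\cup\Gamma_b$. Then $\beta\ge0$ in $\Omega$ and $\beta=0$ on $\Gamma_b$. Let $\kappa=L\mu$, where $L\ge2$ will be chosen below.

Let $\mathcal W$ be $H^1(\Omega)$ with the norm $\|\cdot\|_\kappa$, and let $\mathcal Y$ be the dual of the subspace of functions supported in $Z$. Define $\mathcal B(s)w=b_s(e^{-\kappa\beta}\,\cdot\,,e^{\kappa\beta}w)$. For $\mu^{2/5}\le|s|\le\mu$ and large $j$, Lemma \ref{lem:carleman} shows that $\mathcal B(s)$ has a right inverse of norm at most $C\kappa^{1/2}$. Moreover
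\[
\|\mathcal B'(s)\|\le C\big(|s|\kappa^{-2}+|s|^{-3}\big)\le CL^{-2}\mu^{-1}.
\]
Lemma \ref{lem:sub} applies with $\Lambda^2=C_1L^{-3}\mu^{-1}$, where $C_1$ does not depend on $L$. Hence
\[
V(\zeta)=\mu^{-1}\log\mN(\mu\zeta)+C_1L^{-3}|\zeta|^2
\]
is subharmonic in the annulus $\mu^{-3/5}<|\zeta|<1$.

\emph{Two bounds on $V$.} By \eqref{eq:type}, uniformly on the closed annulus,
\begin{equation}\label{eq:left}
V(\zeta)\le\tau(\Re\zeta)_-+C_1L^{-3}|\zeta|^2+o(1).
\end{equation}
Since $T>T_*$, there is $T'>\tau$ such that $T-d(\cdot,O)>T'$ on a neighbourhood of $K$ in $Z$. Take $\chi$ as in \eqref{eq:cutoff}, supported in this neighbourhood and equal to $1$ near $K$. By Propositions \ref{prop:water} and \ref{prop:bed}, $(\hat q_j)$ has delay $T'$ on $\supp\nabla\chi$. If $\Re s>0$ and $\mathcal B(s)w=0$, then
\[
l_s(w)=l_s(\chi e^{\kappa\beta}w)=b_s(\hat q,\chi e^{\kappa\beta}w)-b_s(\chi\hat q,e^{\kappa\beta}w).
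\]
We use \eqref{eq:comm}, and the bound $\beta\le C_2\delta$ on $\supp\chi$. This gives, locally uniformly for $\Re\zeta>0$,
\begin{equation}\label{eq:right}
V(\zeta)\le-T'\Re\zeta+C_2\delta L+C_1L^{-3}+o(1).
\end{equation}

\emph{The maximum principle.} Let $\epsilon=(T'-\tau)/2\pi$. Choose $L$, then $\delta$, so that $C_1L^{-3}+C_2\delta L\le\epsilon/2$. Let $G$ be the harmonic function in the unit disc with boundary values $\tau(\Re\zeta)_--T'(\Re\zeta)_++\epsilon$. The mean value formula gives $G(0)=-\epsilon$.

For large $j$ we have $V\le G$ on the unit circle: use \eqref{eq:left} where $T'\Re\zeta\le\epsilon/4$, and \eqref{eq:right} elsewhere. On the inner circle, $V\le o(1)$ by \eqref{eq:left}. Therefore
\[
V(\zeta)\le G(\zeta)+(\epsilon+o(1))\,\frac{\log|\zeta|}{\log\mu^{-3/5}}.
\]
The last quotient is at most $11/12$ when $|\zeta|\ge\mu^{-11/20}$. Hence there is $r_1>0$ such that, for large $j$,
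\begin{equation}\label{eq:small}
\mN(s)\le e^{-\epsilon\mu/20}\qquad\text{for }\mu^{9/20}\le|s|\le r_1\mu.
\end{equation}

\emph{Back to the time domain.} Let $s$ be as in \eqref{eq:small}, with $\Re s\ge1$. For $F\in L^2(\Gamma_s)$, let $w_F$ solve $b_s(u,w_F)=\int_{\Gamma_s}Fu$ for all $u\in H^1(\Omega)$. Then $e^{-\kappa\beta}w_F$ lies in the kernel of $\mathcal B(s)$. Its norm is at most $C\kappa|s|\,\|F\|$, by \eqref{eq:coer} and because $\beta\ge0$. Since $\int_{\Gamma_s}F\hat q=l_s(e^{-\kappa\beta}w_F)$, we obtain $\|\hat\eta(s)\|_{L^2(\Gamma_s)}\le C\mu^3e^{-\epsilon\mu/20}$.

We insert this bound in the inversion formula
\[
\eta^\flat(t)=\frac1{2\pi i}\int_{\Re s=\mu^{9/20}}e^{st+\ell s^2}\,\hat\eta(s)\dd s.
\]
On the line of integration, $e^{-t^2}|e^{st+\ell s^2}|\le e^{C\mu^{9/10}-\ell(\Im s)^2}$. The part $|s|>r_1\mu$ contributes $O(e^{-c\mu^2})$, because $\hat\eta$ grows polynomially. Hence $\mathcal F_j\le e^{-\epsilon\mu_j/20+o(\mu_j)}$, which contradicts \eqref{eq:scales}.
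\end{proof}

\subsection{Optimality of the recording time}

\begin{proof}[Proof of Theorem \ref{th:array} (ii)]
Since $T<T_*$, there are a small patch $K_0\subset K$, a time $t_0\in(0,\tau)$ and $\vartheta\in(0,1)$ such that $t_0+\vartheta\,d(K_0,O)>T$. Take a smooth nonzero source $u_b\le0$ supported in $K_0\times(t_0,\tau)$.

For real $s\ge1$, let $w=\exp\big(s\vartheta\min(d(\cdot,K_0),d(O,K_0))\big)$. Since $B_s\le I$ and $c_0|\nabla w|\le s\vartheta w$,
\[
c\,\|w\hat q\|_{H^1}^2\le b_s(\hat q,w^2\hat q)=l_s(w\hat q)\le Ce^{-st_0}\|w\hat q\|_{H^1}.
\]
Hence $\|\hat p(s)\|_{L^2(O)}\le Ce^{-sT}$ for real $s\ge1$. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems, $p=0$ on $O\times(0,T)$.

On the other hand, the maximum principle and Hopf's lemma give $\hat q(s)>0$ on $\Gamma_s$. So $\eta\ne0$, and $\eta^\flat$ is a nonzero analytic function of $t$.
\end{proof}

\begin{rmrk}
For $T>T_*$ the record also determines the source. Indeed, if $\eta^\flat=0$ then $\hat q$ has zero Cauchy data on $\Gamma_s$, so $\hat q=0$ by elliptic unique continuation.

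However, no H\"older estimate holds for the source, in any Sobolev norm. Take $u_b=u(\x,t)e^{inx_1}$ with $u$ smooth. On $\Re s=1$, duality and elliptic regularity up to $\Gamma_b$ bound $\|\hat q\|_{L^2(O)}$ by a power of $|s|$ times any negative Sobolev norm of $\hat u_b$. The record thus decays faster than every power of $n$, while $M$ is constant.
\end{rmrk}

\section{Analysis of the dispersion relation}\label{sec:disp}

From now on, only the regularity stated with the model is assumed. In this section the ocean is flat, and minima and maxima are taken over $[0,H]$.

Consider a mode $\hat q=Q(z)e^{ik\bth\cdot\x}$, and set $\lambda=\omega^2$, $\sigma=k^2/\omega^2$ and $W=aQ'/(\lambda-N^2)$. The homogeneous problem \eqref{eq:weak} becomes
\begin{equation}\label{eq:ode}
Q'=a^{-1}(\lambda-N^2)\,W,\qquad W'=a\,(\sigma-c_0^{-2})\,Q,\qquad Q(0)=1,\quad W(0)=0,
\end{equation}
together with the dispersion relation
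\[
D(\lambda,\sigma):=a(H)Q(H)-gW(H)=0.
\]
The function $D$ is entire on $\C^2$. We denote by $X$ its zero set, by $X_{\rm reg}$ the set of regular points of $X$, and we set $X^+=X_{\rm reg}\cap\{\Im\lambda>0\}$. Recall that the singular points of $X$ are isolated, and that its irreducible components are the closures of the connected components of $X_{\rm reg}$. The aim of this section is the following result.

\begin{thrm}\label{th:irr}
The curve $X$ is irreducible, and the Riemann surface $X^+$ is connected.
\end{thrm}

Gravity is essential here. For $g=N=0$ and constant $a$ and $c_0$, the curve $X$ splits into the infinitely many conics $\lambda(c_0^{-2}-\sigma)H^2=(n-\frac12)^2\pi^2$.

\subsection{The real branches}

On $X$ we have $W\not\equiv0$, since otherwise $Q\equiv1$ and $D=a(H)$. Moreover $W(H)\bar Q(H)$ is real. Integrating $\Im(W\bar Q)'$ gives
\begin{equation}\label{eq:sign}
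\Im\sigma\int_0^Ha|Q|^2=\Im\lambda\int_0^Ha^{-1}|W|^2\qquad\text{on }X.
\end{equation}
Thus $\Im\lambda$ and $\Im\sigma$ have the same sign and vanish together. In particular, neither $\lambda$ nor $\sigma$ is constant on a component of $X$.

For real $(\lambda,\sigma)$ we use the Pr\"ufer variables $(Q,W)=\varrho(\cos\vartheta,\sin\vartheta)$, which satisfy
\begin{equation}\label{eq:prufer}
\vartheta'=a(\sigma-c_0^{-2})\cos^2\vartheta-a^{-1}(\lambda-N^2)\sin^2\vartheta,\qquad\vartheta(0)=0.
\end{equation}
Let $\Theta=\vartheta(H)$ and $\vartheta_*=\arctan(a(H)/g)\in(0,\pi/2)$. The real points of $X$ form the sets
\[
\mC_n=\{(\lambda,\sigma)\in\R^2\ |\ \Theta=\vartheta_*-n\pi\},\qquad n\in\mathbb Z.
\]
We have $\partial_\sigma\Theta=\varrho(H)^{-2}\int aQ^2$ and $\partial_\lambda\Theta=-\varrho(H)^{-2}\int a^{-1}W^2$. Hence both partial derivatives of $D$ are nonzero on $\mC_n$. By monotonicity of $\Theta$, the set $\mC_n$ is the graph of an increasing analytic function $\sigma_n(\lambda)$ over an interval. The curve $\mC_0$ is the tsunami branch, the curves with $n\ge1$ are acoustic, and those with $n\le-1$ are internal.

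\begin{lmm}\label{lem:lines}
Lines parallel to the axes meet the curves $\mC_n$ as follows.
\[
\begin{array}{l|l||l|l}
\text{fixed }\lambda&\text{indices met}&\text{fixed }\sigma&\text{indices met}\\\hline
\lambda>\max N^2&\text{exactly the }n\ge0&\sigma>\max c_0^{-2}&\text{only }n\le0\\
\lambda<\min N^2&\text{only }n\le0&\sigma<\min c_0^{-2}&\text{only }n\ge1\\
\min N^2<\lambda<\max N^2&\text{all }n&\min c_0^{-2}<\sigma<\max c_0^{-2}&\text{all }n
\end{array}
\]
Moreover, $\sigma_0$ is defined and positive on $\R$, and $0<\sigma_1(\lambda)\le c_-^{-2}$ for large $\lambda$.
\end{lmm}

\begin{proof}
By \eqref{eq:prufer}, $\vartheta$ crosses $\pi/2+\pi\mathbb Z$ only downwards if $\lambda>\max N^2$, and only upwards if $\lambda<\min N^2$. It crosses $\pi\mathbb Z$ only upwards if $\sigma>\max c_0^{-2}$, and only downwards if $\sigma<\min c_0^{-2}$. In these four cases we get respectively $\Theta<\pi/2$, $\Theta>-\pi/2$, $\Theta>0$ and $\Theta<0$. This gives the restrictions in the first two rows.

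Suppose that $\lambda>N^2$ on some interval. As $\sigma\to-\infty$, $\vartheta$ decreases across this interval by an unbounded amount, by Sturm comparison. It cannot cross $\pi\mathbb Z$ upwards elsewhere, so $\Theta\to-\infty$. Likewise, $\Theta\to+\infty$ as $\sigma\to+\infty$ if $\lambda<N^2$ somewhere. The same argument, with the barriers $\pi/2+\pi\mathbb Z$, gives $\Theta\to-\infty$ as $\lambda\to+\infty$ if $\sigma<c_0^{-2}$ somewhere, and $\Theta\to+\infty$ as $\lambda\to-\infty$ if $\sigma>c_0^{-2}$ somewhere. This proves the last row.

For any $\lambda$ we have $\Theta>\vartheta_*$ when $\sigma$ is large, because $\vartheta'$ is then large for $0\le\vartheta\le\vartheta_*$. This completes the first row and proves the claim on $\sigma_0$. The claim on $\sigma_1$ follows from the table and from $\Theta(\lambda,0)\to-\infty$.
\end{proof}

\subsection{Connection of the high modes}

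\begin{lmm}\label{lem:high}
One irreducible component $Y_0$ of $X$ contains $\mC_n$ for all large $n$.
\end{lmm}

\begin{proof}
Write $\lambda=\zeta/\xi$ and $\sigma=\zeta\xi$, with $\xi\in\C\setminus\{0\}$. Set $w_\pm=e^{\mp\zeta z}\big(Q\pm W/(a\xi)\big)$. Since $a\in C^1$, the system \eqref{eq:ode} takes the form
\[
w_\pm'=b_\pm w_\pm+e^{\mp2\zeta z}\,\tilde b_\pm w_\mp,\qquad w_\pm(0)=1.
\]
The coefficients $b_\pm$ and $\tilde b_\pm$ are continuous in $z$, holomorphic in $\xi\ne0$ and independent of $\zeta$.

Let $\Im\zeta\to+\infty$, with $\Re\zeta$ bounded and $\xi$ in a compact set. The functions $w_\pm$ are uniformly Lipschitz, and the oscillating coefficients tend weakly to zero. By the Arzel\`a--Ascoli theorem, $w_\pm(H)-e^{\beta_\pm(\xi)}\to0$ uniformly, where $\beta_\pm=\int_0^Hb_\pm$. Hence
\[
\frac{2D}{a(H)}=(1-g\xi)\,e^{H\zeta+\beta_+(\xi)}+(1+g\xi)\,e^{-H\zeta+\beta_-(\xi)}+o(1).
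\]

Let $\xi$ run along a loop based at $i$ in $\C\setminus\{0,\pm1/g\}$, with winding number $1$ around $1/g$ and $0$ around $-1/g$. By Rouch\'e's theorem, the zeros $\zeta$ in a wide vertical strip with $\Im\zeta$ large are simple and depend continuously on the point of the loop. They are given by
\[
2H\zeta_j=\beta_-(\xi)-\beta_+(\xi)+\log\frac{g\xi+1}{g\xi-1}+2\pi ij+o(1),\qquad j\to+\infty,
\]
with a continuous determination of the logarithm. After one turn, $\zeta_j$ has become $\zeta_{j-1}$. All these zeros at $\xi=i$ are therefore joined by paths in $X_{\rm reg}$.

For $\xi=i$ we have $\zeta=i\lambda$ and $\sigma=-\lambda$. Since $\Theta(\lambda,-\lambda)\to-\infty$ as $\lambda\to+\infty$, every $\mC_n$ with $n$ large meets this line at a large positive $\lambda$, hence at one of the $\zeta_j$.
\end{proof}

\subsection{Exclusion of other components}

For a component $Y$ of $X$, let $d_\lambda(Y)\in\{1,2,\dots,\infty\}$ be the supremum, over $\lambda_0\in\C$, of the number of points of $Y$ with $\lambda=\lambda_0$. Define $d_\sigma(Y)$ in the same way. The next lemma, in the spirit of the classical theorems on separately polynomial functions, shows that these numbers can be read on the real branches.

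\begin{lmm}\label{lem:count}
If $Y$ has at most $n$ points above every $\lambda$ in some real open interval $I$, then $d_\lambda(Y)\le n$. The same holds with $\sigma$ in place of $\lambda$.
\end{lmm}

\begin{proof}
Let $G$ be a large half-disc in $\{\Im\lambda>0\}$. Let $\varpi$ be harmonic and positive in $G$, continuous on $\overline G$, and zero on $\partial G\setminus I$. For $L>0$ and $\lambda\in\overline G$, set
\[
u_L(\lambda)=\sum_{(\lambda,\sigma)\in Y}\big(L\varpi(\lambda)-\log|\sigma+i|\big)_+,
\]
where each point is counted with the local degree of the projection $\lambda:Y\to\C$. This degree is $1$ at real points.

Only a bounded set of values of $\sigma$ contributes, so the sum runs locally over the roots of a Weierstrass polynomial. Hence $u_L$ is continuous on $\overline G$. It is subharmonic off the branch points, and therefore in all of $G$.

By \eqref{eq:sign}, $|\sigma+i|\ge1$ in the sum. So $u_L\le nL\varpi$ on $\partial G$, and then in $G$. Dividing by $L$ and letting $L\to\infty$, we find at most $n$ points above each $\lambda\in G$. The lower half-plane is treated with $|\sigma-i|$. Real values of $\lambda$ follow, because the projection is open. The argument is symmetric in $\lambda$ and $\sigma$.
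\end{proof}

\begin{proof}[Proof of Theorem \ref{th:irr}]
Suppose that $X$ has a component $Y\ne Y_0$. Each $\mC_n$ is connected and consists of regular points, so it lies in exactly one component. Let $S=\{n\ |\ \mC_n\subset Y\}$. By Lemma \ref{lem:high}, $S$ is bounded above. With an obvious notation, Lemmas \ref{lem:lines} and \ref{lem:count} give
\[
d_\lambda(Y)\le\min(\#S_{\ge0},\#S_{\le0})<\infty,\qquad1\le d_\sigma(Y)\le\min(\#S_{\ge1},\#S_{\le0})<\infty.
\]
In particular, $S_{\ge1}$ and $S_{\le0}$ are both nonempty.

If $N$ is not constant, the last row of the table gives $\#S\le d_\lambda(Y)$. Then $S$ is finite and $\#S\le\#S_{\le0}$, a contradiction. If $c_0$ is not constant, it gives $\#S\le d_\sigma(Y)\le\#S_{\ge1}$, again a contradiction.

If $N$ and $c_0$ are both constant, set $\varkappa=(\lambda-N^2)(\sigma-c_0^{-2})$. Then $Q(H)=F(\varkappa)$ and $W(H)=(\sigma-c_0^{-2})G(\varkappa)$, where $F$ and $G$ are entire, have no common zero, and do not vanish at $0$. On $X$ we thus have $\sigma\neq c_0^{-2}$, $FG\ne0$, and
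\begin{equation}\label{eq:param}
\sigma=c_0^{-2}+\frac{a(H)F(\varkappa)}{gG(\varkappa)},\qquad\lambda=N^2+\frac{g\varkappa G(\varkappa)}{a(H)F(\varkappa)}.
\end{equation}
This identifies $X$ with the connected set $\C\setminus\{FG=0\}$. In all cases $X$ is irreducible.

Finally, let $Y$ be a connected component of $X^+$. Near a real point of $X$, $\lambda$ is a local coordinate, and complex conjugation exchanges the two half-discs $\pm\Im\lambda>0$. Hence the union of $Y$, of its conjugate and of its real boundary points is open and closed in $X_{\rm reg}$. It is therefore all of $X_{\rm reg}$, and $Y=X^+$.
\end{proof}

\section{From one acoustic mode to the tsunami}\label{sec:one}

This section proves Theorem \ref{th:one}. We first show that the amplitudes $A_n$ are the values of a single holomorphic function on the dispersion curve. We then extract $A_1$ from the record.

\subsection{The far field}

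Let $\chi(\x)$ be smooth, with $\chi=0$ for $|\x|\le R+1$ and $\chi=1$ for $|\x|\ge R+2$. For $\Im\omega>0$, the function $\chi\hat q$ solves the problem in the flat ocean with a compactly supported volume source. Denoting by $R_0(\omega)$ the solution operator of that problem, we have
\begin{equation}\label{eq:flat}
\chi\hat q=R_0(\omega)f,\qquad f=[-\Delta_\x,\chi]\,\hat q.
\end{equation}

For $(\lambda,\sigma)\in X^+$, set $\omega=\sqrt\lambda$ and $k=\omega\sqrt\sigma$, with principal square roots. By \eqref{eq:sign},
\begin{equation}\label{eq:arg}
0<\arg\omega<\arg k<\arg\omega+\pi/2<\pi.
\end{equation}
We define
\begin{equation}\label{eq:A}
A(\lambda,\sigma)=\int a(z)\,Q(z;\lambda,\sigma)\,e^{-ik\bth\cdot\x}f(\x,z,\omega)\dd\x\dd z.
\end{equation}
This function is holomorphic on $X^+$. By \eqref{eq:coer}, it is bounded by $CM$ on each compact subset, uniformly in $\bth$. Near a point of $\mC_n$ with $\lambda,\sigma>0$, we denote by $A_n(\omega,\bth)$, $k_n(\omega)$ and $Q_n$ the values of $A$, $k$ and $Q$ at $(\omega^2,\sigma_n(\omega^2))$.

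\begin{prpstn}\label{prop:far}
There is a relatively closed countable set $E\subset(N_+,\infty)$, independent of the source, with the following property. Every compact set $I\subset(N_+,\infty)\setminus E$ has a complex neighbourhood to which $f$ extends holomorphically, with $\|f\|_{L^2}\le CM$. The expansion \eqref{eq:far} holds uniformly for $\omega\in I$, $z\in[0,H]$ and all $\bth$. Its sum runs over the $n\ge0$ with $\sigma_n(\omega^2)>0$, and
\[
\gamma_n(\omega,z)=\frac{-i\omega\,e^{i\pi/4}}{\sqrt{8\pi k_n}}\;\frac{\rho_0(z)m(z)Q_n(z)}{\int_0^HaQ_n^2}.
\]
\end{prpstn}

\begin{proof}
Let $\omega_0>N_+$ with $D(\omega_0^2,0)\ne0$. This excludes only the discrete set of cutoff frequencies.

\emph{The flat ocean.} The flat operator is $-\Delta_\x+\mathcal A(\omega)$, where $\mathcal A(\omega)$ acts in $z$ and is given by a holomorphic family of sectorial forms on $H^1(0,H)$. The operator $\mathcal A(\omega_0)$ is self-adjoint for the weight $a$. Its eigenvalues $-\omega_0^2\sigma_n(\omega_0^2)$, $n\ge0$, are simple and nonzero. The negative ones are those with $n\le n_*$.

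For $\omega$ near $\omega_0$, let $\Pi_nu=Q_n\int aQ_nu/\int aQ_n^2$ and $\Pi=\sum_{n\le n_*}\Pi_n$. For large $L$, the operator $\tilde P=-\Delta_\x+\mathcal A+L\Pi$ is coercive on $H^1$. It remains so after conjugation by $e^{\delta\sqrt{1+|\x|^2}}$ for small $\delta$. When $\Im\omega>0$ we have $\Im k_n>0$ by \eqref{eq:arg}, hence
\begin{equation}\label{eq:R0}
R_0(\omega)f=\sum_{n\le n_*}\frac i4H_0^{(1)}(k_n|\x|)*_\x\Pi_nf+\tilde P^{-1}(I-\Pi)f.
\end{equation}
For compactly supported $f$, the right-hand side is holomorphic in a full neighbourhood of $\omega_0$.

\emph{The topography.} We use the overlapping method of \cite{LJ}. Let $\Omega_1=\Omega\cap\{|\x|<R+3\}$, with lateral boundary $\Sigma$. By \eqref{eq:flat}, $u=\hat q_{|\Omega_1}$ solves the problem \eqref{eq:weak} in $\Omega_1$, with the condition
\[
(\partial_r-i)u=(\partial_r-i)R_0(\omega)[-\Delta_\x,\chi]u\quad\text{on }\Sigma.
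\]
The right-hand side is bounded from $H^1(\Omega_1)$ to $L^2(\Sigma)$, by horizontal regularity. Since $\omega_0>N_+$, the variational form of this problem is coercive plus compact, and it is holomorphic near $\omega_0$.

We check that it is injective when $\Im\omega>0$. Let $u$ be in the kernel, and let $u_0=R_0[-\Delta_\x,\chi]u$. Then $\chi u-u_0$ solves the homogeneous problem in the flat cylinder $\{|\x|<R+3\}$, with $(\partial_r-i)(\chi u-u_0)=0$ on $\Sigma$. It vanishes by the computation leading to \eqref{eq:coer}, since $\Re(-i\bar s)=\Re\omega>0$. So $u$, extended by $u_0$, is a homogeneous solution in $H^1(\Omega)$, and $u=0$.

By the analytic Fredholm theorem, the inverse is meromorphic near $\omega_0$. We let $E$ consist of its real poles and of the cutoff frequencies.

\emph{The expansion.} Near $I$, the function $f$ and its horizontal derivatives are bounded by $CM$ in $L^2$. The last term of \eqref{eq:R0} is then pointwise $O(Me^{-\delta r})$. For $\x$ in the support of $f$,
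\[
\frac i4H_0^{(1)}(k|r\bth-\x|)=\frac{e^{i\pi/4}}{\sqrt{8\pi kr}}\,e^{ikr}e^{-ik\bth\cdot\x}+O(r^{-3/2}).
\]
Together with $\hat p=-i\omega\rho_0m\hat q$, this gives \eqref{eq:far}.
\end{proof}

\begin{rmrk}
Since $\sigma_0$ is increasing, $k_0'(\omega)\ge\sigma_0(0)^{1/2}$. The group velocity of the tsunami is thus at most the long-wave speed $\sigma_0(0)^{-1/2}$, which is close to $\sqrt{gH}$ for oceanic parameters.
\end{rmrk}

\subsection{Extraction of the first acoustic mode}

\begin{lmm}\label{lem:band}
There is a compact interval $I\subset(N_+,\infty)\setminus E$, of positive length, on which $n_*\ge1$ and
\[
k_1'<1/v,\qquad Q_1(z_0)\ne0,\qquad k_n'\ne k_1'\quad\text{for }0\le n\le n_*,\ n\ne1.
\]
\end{lmm}

\begin{proof}
By Lemma \ref{lem:lines}, $0<k_1(\omega)\le\omega/c_-$ for large $\omega$. Since $v<c_-$, we have $k_1'<1/v$ on some interval, which we may take disjoint from $E$. By analyticity, it remains to show that neither $Q_1(z_0)$ nor $k_n'-k_1'$ vanishes identically there.

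On $\mC_0$, for $\lambda>N_+^2$, the Pr\"ufer angle goes from $0$ to $\vartheta_*$ and can cross $\pm\pi/2$ only downwards. So it stays in $(-\pi/2,\pi/2)$, and $Q_0(z_0)>0$. By Theorem \ref{th:irr}, the zeros of $Q(z_0)$ on $X$ are isolated.

Suppose that $k_n=k_1+\delta$ on an interval, with a constant $\delta\in\R\setminus\{0\}$. The holomorphic function $D(\lambda,(k+\delta)^2/\lambda)$ then vanishes on an arc of $\mC_1$. By Theorem \ref{th:irr} it vanishes on $X^+$, and by continuity on $X\cap\{\Im\lambda>0\}$. Fix $\omega$ in the open first quadrant. The roots $k$ of $D(\omega^2,k^2/\omega^2)$ with $\Im k>0$ are exactly the numbers $\omega\sqrt\sigma$ with $(\omega^2,\sigma)\in X$. We have shown that this set is stable under $k\mapsto k+\delta$. This contradicts \eqref{eq:arg}, because $\arg(k+j\delta)$ tends to $0$ or $\pi$ as $j\to\infty$.
\end{proof}

We write $p_r=p(r\bth,z_0,\cdot)$ and $\varepsilon=r^{1/2}\|p_r\|_{L^2(-\infty,r/v)}+M/r$.

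\begin{prpstn}\label{prop:filter}
Let $I'$ be the middle half of $I$. For every $\alpha_1\in(0,1)$ there is $C>0$, independent of $r$, $\bth$ and the source, such that $\sup_{I'}|A_1|\le CM^{1-\alpha_1}\varepsilon^{\alpha_1}$.
\end{prpstn}

\begin{proof}
For $h$ smooth and supported in $I$, consider the matched filter
\[
F_r(t)=\int e^{i(\omega t-k_1(\omega)r)}h(\omega)\dd\omega.
\]
We have $\langle p_r,F_r\rangle=\int\hat p_r\,e^{-ik_1r}h\dd\omega$. We insert \eqref{eq:far} and integrate by parts once in the terms $n\ne1$, using Lemma \ref{lem:band}. This gives
\[
r^{1/2}\langle p_r,F_r\rangle=\int\gamma_1A_1h\dd\omega+O\big(Mr^{-1}\|h\|_{C^1}\big).
\]

Choose $b$ with $\max_Ik_1'<b<1/v$. Let $\chi_0$ be smooth, with $\chi_0=1$ on $(-\infty,b]$ and $\chi_0=0$ near $[1/v,\infty)$. By Plancherel's identity,
\[
|\langle p_r,\chi_0(t/r)F_r\rangle|\le C\|p_r\|_{L^2(-\infty,r/v)}\|h\|_{L^2}.
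\]
For $t\ge br$ we have $|t-k_1'r|\ge ct$ on $I$. By repeated integration by parts, any given Schwartz seminorm of $(1-\chi_0(t/r))F_r$ is at most $Cr^{-2}\|h\|_{C^L}$, for some $L\geq1$. With \eqref{eq:point}, we conclude that
\[
\Big|\int\gamma_1A_1h\dd\omega\Big|\le C\varepsilon\|h\|_{C^L}.
\]

On $I$, $|\gamma_1|$ is bounded below and each derivative of $\gamma_1A_1$ is bounded by $CM$. Take for $h$ an approximate identity of small width $\delta$, whose moments of orders $1$ to $L'$ vanish. Then $\sup_{I'}|A_1|\le C(\varepsilon\delta^{-L-1}+M\delta^{L'})$. Since $L'$ is arbitrary, optimizing in $\delta$ gives the result when $\varepsilon\le M$. The case $\varepsilon>M$ is immediate.
\end{proof}

\subsection{Continuation to the tsunami branch}

\begin{proof}[Proof of Theorem \ref{th:one}]
Let $\tilde I$ be the arc of $\mC_1$ above $I'$, and let $\tilde J=\{(\omega^2,\sigma_0(\omega^2))\ |\ \omega\in J\}$. Let $\mathcal U$ be the union of $X^+$ and of small discs of $X$ centred at the points of $\tilde I\cup\tilde J$. By Theorem \ref{th:irr}, $\mathcal U$ is a connected Riemann surface. By Proposition \ref{prop:far}, the function $A$ is holomorphic on $\mathcal U$, and bounded by $CM$ on compact subsets.

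Choose a connected, relatively compact domain $\mathcal U'\subset\mathcal U$ with smooth boundary that contains $\tilde I\cup\tilde J$. Let $\alpha_2>0$ be the minimum over $\tilde J$ of the harmonic measure of $\tilde I$ in $\mathcal U'\setminus\tilde I$. The two-constants theorem gives
\[
\sup_{\tilde J}|A|\le(CM)^{1-\alpha_2}\big(\sup_{\tilde I}|A|\big)^{\alpha_2}.
\]
With Proposition \ref{prop:filter}, we obtain \eqref{eq:one} with $\alpha=\alpha_1\alpha_2$. None of these choices depends on $r$, $\bth$ or the source. For complex frequencies, $\tilde J\subset X^+$ and the proof is the same.

Assume now that the seabed is flat. Then $w=Qe^{-ik\bth\cdot\x}$ solves the homogeneous problem in all of $\Omega$, and $0=b_s((1-\chi)\hat q,w)=l_s(w)-A$. Hence
\[
A=-\rho_0(0)\iint e^{i(\omega t-k\bth\cdot\x)}u_b(\x,t)\dd\x\dd t
\]
is the restriction of an entire function of $(\omega,k)$, locally bounded by $CM$. The argument above then applies to any compact set $J\subset(0,\infty)$.

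If moreover $N$ and $c_0$ are constant, consider the surface
\[
\{(\omega,\xi)\in(\C\setminus\{0\})^2\ |\ (\omega^2,\xi^2)\in X\},
\]
with $k=\omega\xi$. We take for $\mathcal U$ its component containing the lift of $X^+$. By \eqref{eq:param}, this is a finite covering of the plane minus a closed countable set, so it is parabolic. Therefore $\alpha_2\to1$ as $\mathcal U'$ exhausts $\mathcal U$, and every $\alpha<1$ is admissible.
\end{proof}

\section{Conclusion and future work}

In the model of \cite{DIMS}, the hydro-acoustic signal determines the tsunami without any parametric description of the earthquake or landslide. A small array gives a H\"older-stable forecast as soon as the finite speed of sound allows it. At large range, one hydrophone at any depth determines the tsunami heading in its direction, with constants that do not deteriorate with distance.

Several questions remain. The proof of Theorem \ref{th:array} is by contradiction and gives no value for $\alpha$. In Theorem \ref{th:one} the exponent is governed by a harmonic measure on the dispersion curve. We have not evaluated it, nor the constant $C$, for oceanic parameters, and the weak coupling between sound and gravity may make them unfavourable. Over a non-flat seabed, the same theorem controls the frequencies below $N_+$ only through complex frequencies, which gives uniqueness but no H\"older estimate on that part of the real axis. Finally, the seabed is rigid in this model. It would be interesting to know whether the dispersion curve remains irreducible over an elastic bottom.

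\section{Appendix}

\subsection{The Carleman estimate at the seabed}

We use the following result \cite{LR,LLR}. Let $\mathcal P$ be a second-order elliptic operator with smooth coefficients and real principal symbol $\mathfrak p$, on a smooth domain, and let $\mathcal Z$ be a compact subset of the closure of the domain. Let $\phi$ be a smooth real weight such that, on $\mathcal Z$:
\begin{itemize}
\item $\nabla\phi\ne0$, and the outward conormal derivative of $\phi$ is negative at boundary points;
\item the symbol $\mathfrak p_\phi=\mathfrak p(\cdot,\xi+i\nabla\phi)$ satisfies $\{\Re\mathfrak p_\phi,\Im\mathfrak p_\phi\}>0$ wherever it vanishes.
\end{itemize}
Then, for large $\kappa$ and all $u\in H^2$ supported in $\mathcal Z$ with zero conormal derivative,
\begin{equation}\label{eq:LR}
\kappa^{1/2}\|e^{\kappa\phi}u\|_\kappa\le C\|e^{\kappa\phi}\mathcal Pu\|_{L^2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:carleman}]
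Let $Z'$ be a slightly larger compact set with the same properties as $Z$. Let $P^0(s)$ and $b_s^0$ be defined as $P(s)$ and $b_s$, with $B_s$ replaced by the identity and without the term on $\Gamma_s$.

\emph{The strong form.} We add a variable $t$ and consider
\[
\mathcal P=-a^{-1}\nabla\cdot(a\nabla)+\big(-c_0^{-2}\partial_t^2\big),\qquad\phi=\beta-t^2/2,\qquad\mathcal Z=Z'\times[-2,2].
\]
Choose $C_0=C_0(\gamma)$ so that $C_0e^{\gamma\Psi}\ge1$ on $Z'$, and set $\Xi=\gamma C_0e^{\gamma\Psi}\ge\gamma$. Where $\mathfrak p_\phi=0$, both $|\xi|$ and $|\nabla\phi|$ are of order $\Xi$, and the usual convexification computation bounds the Poisson bracket below by $c\gamma\Xi^3-C\Xi^3$. So \eqref{eq:LR} holds for a large fixed $\gamma$.

We apply it to $u(\y)e^{ist}\chi_0(t)$, where $\chi_0$ is supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Note that $\mathcal P(ue^{ist})=e^{ist}P^0(s)u$. The function $|e^{ist}|e^{-\kappa t^2/2}$ is a Gaussian centred at $-\Im s/\kappa\in[-1/2,1/2]$. The terms containing derivatives of $\chi_0$ are therefore exponentially small relative to the left-hand side, and can be absorbed. We obtain, for $|s|\le\kappa/2$,
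\begin{equation}\label{eq:strong}
\kappa^{1/2}\|e^{\kappa\beta}u\|_\kappa\le C\|e^{\kappa\beta}P^0(s)u\|_{L^2},
\end{equation}
whenever $u\in H^2(\Omega)$ is supported in $Z'$ and $\nabla u\cdot{\bf n}_b=0$.

\emph{The weak form.} Let now $u\in H^1(\Omega)$ be supported in $Z$. Set $\tilde u=e^{-\kappa\beta}u$ and $S=\sup_{\|w\|_\kappa\le1}|b_s^0(\tilde u,e^{\kappa\beta}w)|$. Let $u_1\in H^1(\Omega)$ solve
\[
b_s^0(u_1,w)+L\kappa^2\int_\Omega au_1w=b_s^0(\tilde u,w),\qquad\forall\,w\in H^1(\Omega).
\]
The functions $\beta$ and $\nabla\beta$ are bounded on $\Omega$. For a large fixed $L$, the form on the left, conjugated by $e^{\kappa\beta}$, is thus coercive for $\|\cdot\|_\kappa$. Hence $\|e^{\kappa\beta}u_1\|_\kappa\le CS$.

The difference $u_2=\tilde u-u_1$ solves $P^0(s)u_2=L\kappa^2u_1$ with a homogeneous Neumann condition, so it is locally $H^2$. Take $\chi$ supported in $Z'$, equal to $1$ near $Z$, with $\nabla\chi\cdot{\bf n}_b=0$. Since $u_2=-u_1$ on $\supp\nabla\chi$, we have $\|e^{\kappa\beta}P^0(s)(\chi u_2)\|_{L^2}\le C\kappa S$. By \eqref{eq:strong} and the identity $\tilde u=\chi u_1+\chi u_2$, we get $\|u\|_\kappa\le C\kappa^{1/2}S$.

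\emph{The memory term.} For $|s|\ge\kappa^{1/3}$ we have $B_s-I=O(\kappa^{-2/3})$. Replacing $b_s^0$ by $b_s$ therefore changes $S$ by at most $C\kappa^{-2/3}\|u\|_\kappa$, which is absorbed for large $\kappa$.
\end{proof}

\end{document}
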